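# Minimal Heterotic T-fects and Their 6D SCFTs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the six-dimensional theories on T-duality defects (T-fects) of the heterotic string on $T^2$. Of the 120 genus-two degenerations that describe T-fects with one Wilson line, only 49 were known to have a resolvable F-theory dual. We show that all of them do, in both heterotic strings, once the dual is put in minimal form. We obtain in closed form the tensor branch of every T-fect preserving $E_7\times E_8$, including those without a genus-two description. This completes the catalog of defects and accounts for the dualities among collisions of Kodaira fibers. With all sixteen Wilson lines we find a necessary and sufficient criterion for resolvability. It always holds for at least one sign of the monodromy, and it fails for the defect that exchanges the two $E_8$ factors.

## 1 Introduction

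A simple way to leave the geometric regime of string theory is to fiber a torus over a base and glue the fibers by T-dualities [1]. For the heterotic string on $T^2$ such backgrounds remain tractable, because their F-theory duals are ordinary K3 fibrations [2,3]. Over a complex one-dimensional base the fibration degenerates at points, called T-fects [4], and one would like to know which theories live there.

When one Wilson line breaks the gauge group to $E_7\times E_8$, the moduli are those of a genus-two curve. Font, García-Etxebarria, Lüst, Massai and Mayrhofer [5] dualized all 120 genus-two degenerations in the list of Namikawa and Ueno (NU) [6]. They resolved 49 of the dual threefolds by blowing up the base, and found the others to be non-resolvable. They also observed that defects with different monodromies often support the same SCFT. The same picture was later found in the $\mathrm{Spin}(32)/\mathbb Z_2$ string [7,8].

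In this paper we determine the missing theories and extend the analysis beyond the NU list. Our results are the following.

1. Every T-fect with one Wilson line has a resolvable F-theory dual, in both heterotic strings, and the resolved base is unique.
2. For every T-fect preserving $E_7\times E_8$ we give the curves, self-intersections and gauge algebras of the tensor branch in closed form. We evaluate them for the NU types left open in [5].
3. For arbitrary Wilson lines we decide exactly when a resolvable dual exists. Non-resolvable defects do occur, but none is in the NU list.

As in [7,8], a Weierstrass model counts as resolved when its base has no (4,6) points, that is, points where $f$ and $g$ have multiplicities at least 4 and 6. We assume fiberwise heterotic/F-theory duality throughout.

Our first step is the K3 analog of passing to a minimal Weierstrass equation. Analogs of the theory of elliptic surfaces were developed by Kooistra and Thompson for a family of K3 surfaces of Picard rank 19 [9], and by Alexeev for a tower of families that includes the K3 surfaces with a $\mathrm{II}^*$ fiber [10]. We claim no novelty for this idea. We also borrow Miranda's notion of semistability [11]. Degenerations are often simplified by base change, see e.g. [12], but this alters the monodromy and hence the defect, so we use it only inside proofs. The quivers we meet are of the kind classified in [13], and related K3 degenerations appear in [14].

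Section 2 reviews the duality map and introduces minimal models. Section 3 establishes the criteria for resolvability, and section 4 computes the tensor branch. Section 5 contains the catalog and the dualities, and we close with some comments in section 6. The invariants of degenerate sextics are worked out in appendix A.

## 2 Non-geometric heterotic vacua

### 2.1 The duality map

The K3 surface dual to a vacuum with unbroken $E_7\times E_8$ is [3]

$$y^2=x^3+(a u^4+c u^3)\,x+u^7+b u^6+d u^5 . \tag{2.1}$$

In the variables $x=u^2X$, $y=u^3Y$ it reads

$$Y^2=P(X)+u+\frac{Q(X)}{u},\qquad P=X^3+aX+b,\qquad Q=cX+d. \tag{2.2}$$

If the moduli are encoded in a sextic with Igusa–Clebsch invariants $I_k$, then in the conventions of [5]

$$a=-3I_4,\quad b=2(I_2I_4-3I_6),\quad c=-1944\,I_{10},\quad d=486\,I_2I_{10}. \tag{2.3}$$

We let $a,b,c,d$ be arbitrary holomorphic functions of a base coordinate $t$, with $c$ and $d$ not both identically zero. We write $\mu(\cdot)$ for the vanishing order at $t=0$, and $\mu_a=\mu(a)$, etc. The models found to be non-resolvable in [5] are those with

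$$\mu_a\ge4,\qquad\mu_b\ge6,\qquad\mu_c\ge10,\qquad\mu_d\ge12. \tag{2.4}$$

### 2.2 Minimal models

Condition (2.4) depends on the equation chosen for the defect. The substitution $(u,x,y)\to(t^6u,t^{14}x,t^{21}y)$ preserves the form of (2.1) and sends

$$(a,b,c,d)\to(t^{-4}a,\;t^{-6}b,\;t^{-10}c,\;t^{-12}d). \tag{2.5}$$

It is single valued and invertible for $t\neq0$, so it changes neither the moduli nor the monodromy. On the genus-two curve it is induced by $(x,y)\to(x/t,y/t)$, which sends $I_k\to t^{-k}I_k$.

We define

$$h=\min\Big(\frac{\mu_a}{4},\frac{\mu_b}{6},\frac{\mu_c}{10},\frac{\mu_d}{12}\Big) \tag{2.6}$$

and call a model *minimal* if $h<1$. Any model becomes minimal after $\lfloor h\rfloor$ applications of (2.5).

Two entries of the NU list illustrate the point. The non-resolvable example worked out in [5] is the type $[\mathrm{III}]$ curve $y^2=x^6+\alpha tx^3+t^2$. It has $I_k\propto t^k$, so its minimal model is a constant K3 fibration. For $[\mathrm I_0^*-\mathrm{II}-0]$, appendix D of [5] lists two equations, one of which satisfies (2.4) while the other does not.

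## 3 Criteria for the resolutions

In this section we allow arbitrary Wilson lines. A T-fect is then a family

$$y^2=x^3+fx+g,\qquad f=\sum_{i=0}^8f_i(t)u^i,\qquad g=\sum_{i=0}^{12}g_i(t)u^i, \tag{3.1}$$

with coefficients meromorphic at $t=0$. For small $t\ne0$ we require a nonzero discriminant and no (4,6) points on $\mathbb P^1_u$.

Families related by a Möbius transformation of $u$ and a rescaling of $(x,y)$, both meromorphic in $t$, are different *frames* of the same T-fect. A *model* is a frame with holomorphic coefficients. It is *resolvable* if blowing up (4,6) points removes all of them in finitely many steps.

### 3.1 The height of a curve

Let $E$ be a curve over $t=0$ on any blow-up of the base. We set

$$n_E=\operatorname{ord}_Et,\qquad k_E=\operatorname{ord}_E(du\wedge dt),\qquad w_E=\min\big(\tfrac14\operatorname{ord}_Ef,\tfrac16\operatorname{ord}_Eg\big),$$

and $\ell_E=1+\operatorname{ord}_E(du\wedge dt/t)$. The *height* of $E$ is $h(E)=(w_E-\ell_E)/n_E$, so that

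$$w_E-k_E=1-n_E\big(1-h(E)\big). \tag{3.2}$$

The proper transforms of $f$ and $g$ vanish along $E$ to orders $\operatorname{ord}_Ef-4k_E$ and $\operatorname{ord}_Eg-6k_E$. Thus $E$ supports a Kodaira fiber precisely when (3.2) lies in $[0,1)$. We will need three properties.

(i) A change of frame multiplies $f/(du\wedge dt)^4$ and $g/(du\wedge dt)^6$ by the fourth and sixth power of a function of $t$. It therefore shifts all heights by the same integer.

(ii) Passing to a root of $t$ multiplies $n_E,w_E,\ell_E$ by the ramification index, and leaves $h(E)$ unchanged.

(iii) Every curve over a point that is not a (4,6) point has $w_E-k_E<0$. Suppose for instance that $f$ has multiplicity at most 3 there. The multiplicities of its strict transforms never increase, so induction on the blow-ups gives $\operatorname{ord}_Ef\le3k_E$, with both orders computed in local coordinates at that point.

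By (iii), the curves over $t=0$ in a resolved base are exactly those with

$$h(E)\ge1-\frac1{n_E}. \tag{3.3}$$

### 3.2 The maximal height

For coprime $n_1>0$ and $n_2$, let $C_s$ with $s=n_2/n_1$ be the toric curve along which $t$ and $u$ have orders $n_1$ and $n_2$. It has $\ell=n_2$, so its height is

$$h(s)=\min_i\Big\{\frac{\mu(f_i)+(i-4)s}{4},\ \frac{\mu(g_i)+(i-6)s}{6}\Big\}. \tag{3.4}$$

This function is concave, with slopes in $[-1,1]$. It tends to $-\infty$ in both directions, because $u=0,\infty$ are not (4,6) points for $t\neq 0$.

For rational $\sigma$ consider the limits

$$\bar f(z)=\lim_{t\to0}t^{-4(h(\sigma)+\sigma)}f(t^\sigma z,t),\qquad \bar g(z)=\lim_{t\to0}t^{-6(h(\sigma)+\sigma)}g(t^\sigma z,t), \tag{3.5}$$

regarded as forms of degree 8 and 12. They are not both zero. We call a point of $\mathbb P^1_z$ *bad* if $\bar f$ vanishes there to order greater than 4 and $\bar g$ to order greater than 6. The limit is *semistable* if there is no bad point [11].

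*If the limit (3.5) is semistable, then $h(E)\le h(\sigma)$ for every curve $E$, toric or not.*

To see this, pass to a root of $t$ and let $f',g'$ be the rescaled functions in (3.5) before the limit is taken. By (ii),

$$h(E)=h(\sigma)+(w'_E-\ell'_E)/n_E,$$

where the primed quantities are computed from $f',g'$ and $z$. If $E$ is the fiber $t=0$ of this new family, the second term vanishes. Otherwise $E$ lies over a point of the fiber, where, say, $\bar f$ has order at most 4.

By Weierstrass preparation and Puiseux's theorem, after taking a further root of $t$, $f'$ is locally a unit times at most four factors $z-z_i(t)$. The form $d\log(z-z_i)\wedge d\log t$ has at most a simple pole along any curve, which means that $\operatorname{ord}_E(z-z_i)\le\ell'_E$. Hence $w'_E\le\ell'_E$. The argument with $\bar g$ is the same.

*Every T-fect has a frame with a semistable limit.*

Take $\sigma$ to be a maximum of (3.4). If $z=0$ were bad, all terms attaining the minimum in (3.4) would have positive slope, and $\sigma$ would not be a maximum. In the same way $z=\infty$ is not bad.

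By degree counting there is at most one bad point $z_0$. Bad points in $\mathbb C^*$ are permuted by the $n_1$-th roots of unity, where $n_1$ is the denominator of $\sigma$. So $z_0$ can exist only for integer $\sigma$. In that case we shift $u\to u+z_0t^\sigma$, which moves the maximum to a larger $\sigma$ and raises it, and we repeat.

If this never stopped, the shifts would sum to a formal series. In the frame shifted by this series, $h(s)$ would stay bounded below as $s\to\infty$. This requires $u^4|f$ and $u^6|g$, so the generic fiber would have a (4,6) point, contrary to assumption.

It follows that in every frame the height attains a maximum, which we denote by $h$.

### 3.3 Resolvable models

*A model is resolvable if and only if $h<1$.*

If the model is resolvable, (3.2) is less than 1 for the curves of the resolved base and negative for all others. Hence $h<1$.

Conversely, let $h<1$. By (3.2) every curve produced by blowing up (4,6) points is of Kodaira type and has $n_E\le1/(1-h)$. In particular there are finitely many (4,6) points at each stage.

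If the process did not end, there would be an infinite sequence of (4,6) points, each on the exceptional curve of the previous one. Along this sequence $n_E$ never decreases, and it increases whenever the point is an intersection of two components of the fiber. So eventually each point lies on only one component. Such a sequence follows a smooth formal curve $w=0$ transverse to a component $e=0$, and each blow-up is the substitution $w\to ew$. Regularity of $e^{-4i}f(e,e^iw)$ for all $i$ gives $w^4|f$, and similarly $w^6|g$. This is impossible, since the (4,6) points are isolated.

A resolvable model has $0\le h<1$. By (i), all resolvable models of a T-fect therefore have the same heights, and by (3.3) they have the same resolved base.

We now apply this to (2.1), with $h$ given by (2.6) and $\sigma=6h$. The limit is

$$\bar f=z^3(\bar az+\bar c),\qquad\bar g=z^5(z^2+\bar bz+\bar d),$$

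where the constants $\bar a,\bar b,\bar c,\bar d$ are not all zero. A bad point would require $\bar g=z^7$ and $\bar f=0$. So the limit is semistable, and (2.6) is indeed the maximal height.

The $\mathrm{Spin}(32)/\mathbb Z_2$ dual is $y^2=x^3+P(u)x^2+Q(u)x$ [3,7], and here we take $\sigma=2h$. At infinity the orders are (2,3). At a finite bad point all three roots of $x^3+\bar fx+\bar g$ would vanish to order greater than 2. One of these roots is $\bar P/3$, so $\bar P=z^3$. Then $\bar Q=\bar f+\bar P^2/3$ would vanish to order 5, hence identically, which is again excluded. We conclude:

*The minimal model of every T-fect with one Wilson line is resolvable, in both heterotic strings.*

The number $h$ has a simple interpretation. The holomorphic two-form of the K3 scales as $t^{-h}$, so the semi-flat metric of [15] on the base has deficit angle $2\pi h$. A non-minimal equation adds a multiple of $2\pi$ to this angle, which pushes $t=0$ to infinite distance.

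### 3.4 Arbitrary Wilson lines

For a general T-fect, choose a frame with a semistable limit. By rescaling $u,x,y$ with powers of $t$ we arrange that $0\le\sigma<1$ and $0\le h<1$. This frame need not be holomorphic. In terms of (3.4), the criterion is:

*A T-fect has a resolvable model if and only if $h(0)\ge0$ or $h(1)\ge0$.*

The inequality $h(j)\ge0$ says that the frame obtained by $(u,x,y)\to(t^ju,t^{2j}x,t^{3j}y)$ is holomorphic. This substitution does not change heights, so sufficiency follows from section 3.3.

For necessity we may take $\sigma\neq0$, since otherwise $h(0)=h\ge0$. By (i), a resolvable model has the same heights as our frame, and its central fiber $E$ has $h(E)\ge0$. Every meromorphic Möbius transformation is an affine one composed with one that is invertible at $t=0$. Hence $E$ is the central fiber for a coordinate $z$ defined by $u=\varphi(t)+t^jz$, and $\operatorname{ord}_Eu=\min(\mu(\varphi),j)$ is an integer.

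If this integer is at least 1, the shift $u\to u+\varphi$ leaves $h(s)$ unchanged for $s\le1$ and turns $E$ into $C_j$. Concavity then gives $h(1)\ge h(E)\ge0$. If it is at most 0, the same argument in the coordinate $t/u$ gives $h(0)\ge0$. This proves the criterion.

The slopes of $h(s)$ are bounded by 1, so the criterion holds whenever $h\ge\frac12$. The twist $(f,g)\to(t^2f,t^3g)$ shifts $h$ by $\frac12$ modulo 1. It leaves the moduli unchanged and composes the monodromy with $y\to-y$, which acts on the Narain lattice as $-1$, up to gauge transformations. Therefore:

*For any Wilson lines and any profile of the moduli, at least one of the two signs of the monodromy gives a resolvable T-fect.*

The other sign can fail. For generic constants $a_0,b_0,b_1$ take

$$f=a_0\,t^{-2}(u^2-t)^4,\qquad g=t^{-3}(u^2-t)^5(b_0u^2+b_1t). \tag{3.6}$$

In the variables $u=t^{1/2}z$, $x=tx'$, $y=t^{3/2}y'$ this is a fixed K3 surface with $\mathrm{II}^*$ fibers at $z=\pm1$. The monodromy $(z,y')\to(-z,-y')$ preserves the two-form and exchanges the two $E_8$ factors. Here $h(s)=-|s-\frac12|$, so no model of this T-fect is resolvable. This fits with the fact that the heterotic 7-brane with this monodromy is not supersymmetric [16].

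## 4 The tensor branch of $E_7\times E_8$ defects

We now resolve an arbitrary minimal model (2.1). Define

$$F(s)=\min(\mu_a,\ \mu_c-s),\qquad G(s)=\min(s,\ \mu_b,\ \mu_d-s),\qquad N=\min(\mu_c,\mu_d), \tag{4.1}$$

so that $h(s)=\min(F/4,G/6)$.

Away from $u=0,\infty$ we can replace $f,g$ by $\tilde f=a+c/u$ and $\tilde g=u+b+d/u$. The *initial form* of a function along $C_s$ is the sum of its monomials $t^iu^j$ of lowest order.

### 4.1 The chain of curves

By (3.3), the resolved base contains $C_s$ exactly when

$$\min\Big(\frac{F(s)}4,\frac{G(s)}6\Big)\ge1-\frac1{n_1}. \tag{4.2}$$

These are the toric inequalities of [5]. The solutions form a chain ordered by $s\in[0,N]$. The curve $C_0$ is the original fiber and meets the $E_8$ locus, while $C_N$ meets the $E_7$ locus.

If the neighbors of $C_s$ have denominators $n_1^\pm$, taken to be zero beyond the ends of the chain, then

$$C_s^2=-\frac{n_1^++n_1^-}{n_1},\qquad \operatorname{ord}f=n_1(F-4)+4,\qquad\operatorname{ord}g=n_1(G-6)+6. \tag{4.3}$$

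The self-intersection is the one before the blow-ups of section 4.3.

The discriminant has order $\min(3\operatorname{ord}f,2\operatorname{ord}g)$ unless the initial forms of $4\tilde f^3$ and $27\tilde g^2$ cancel. A cancellation forces the initial form of $\tilde f$ to be a square, so it comes from $a$ alone, and then that of $\tilde g$ comes from $b$ alone. Since $h(s)<1$, this requires

$$(\mu_a,\mu_b)=(2\kappa,3\kappa),\qquad\mu(4a^3+27b^2)>6\kappa,\qquad\kappa\in\{0,1\}. \tag{4.4}$$

In this case let $X_0=\pm\sqrt{-a/3}$ be the critical point of $P$ with $\mu(P(X_0))>3\kappa$. Put $P_0=P(X_0)$ and $Q_0=Q(X_0)$. With $X=X_0+Z$, equation (2.2) becomes

$$Y^2=Z^3+3X_0Z^2+\frac cuZ+u+P_0+\frac{Q_0}{u}.$$

Where $a$ and $b$ dominate, the discriminant of this cubic has the same initial form as $9X_0^2W$, with

$$W=\frac{c^2}{u^2}-12X_0\Big(u+P_0+\frac{Q_0}u\Big).$$

The terms of $W$ carry different powers of $u$ and cannot cancel. The order of the discriminant is therefore raised by $n_1r(s)$, where

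$$r(s)=\max\Big\{0,\ \min\big(s,\ \mu(P_0),\ \mu(Q_0)-s,\ 2\mu_c-\kappa-2s\big)-3\kappa\Big\}. \tag{4.5}$$

If (4.4) fails we set $r=0$. Equations (4.3) and (4.5) fix all the Kodaira types.

### 4.2 Gauge algebras

We use the monodromy covers of [17], reproduced in [5]. The coordinate along $C_s$ is $z=u^{n_1}/t^{n_2}$. Together with a transverse coordinate it is related to $(t,u)$ by a unimodular monomial map. So $t^iu^j$ is a square, or a cube, exactly when both exponents are divisible by 2, or by 3.

Types $\mathrm I_0,\mathrm I_1,\mathrm{II}$ carry no algebra. Types $\mathrm{III},\mathrm{III}^*,\mathrm{II}^*$ give $\mathfrak{su}(2),\mathfrak e_7,\mathfrak e_8$. The other cases are as follows.

**Types $\mathrm{IV}$ and $\mathrm{IV}^*$.** The cover splits when the initial form of $\tilde g$ is a square, which is impossible if it contains $u$ or $d/u$. We obtain $\mathfrak{su}(3)$ and $\mathfrak e_6$ if $\mu_b$ is even and $\mu_b<\min(s,\mu_d-s)$. Otherwise we obtain $\mathfrak{sp}(1)$ and $\mathfrak f_4$.

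**Type $\mathrm I_0^*$ with integer $s$.** Let $\bar P(\psi)=\lim t^{-3}P(t\psi)$ and $\bar Q(\psi)=\lim t^{-s-3}Q(t\psi)$. For $s=3$ the cover is $\bar P+z+\bar Q/z=0$. Its roots grow like $z^{1/3}$, so it is irreducible and the algebra is $\mathfrak g_2$. For $s>3$ the cover is $z\bar P+\bar Q=0$, which is linear in $z$. The algebra is $\mathfrak{so}(8)$ if $\bar Q=0$. It is $\mathfrak{so}(7)$ if $\bar Q\ne0$ shares a root with $\bar P$, and $\mathfrak g_2$ otherwise.

**Type $\mathrm I_0^*$ with $n_1>1$.** The algebra is $\mathfrak{so}(7)$ if $F/4<G/6$, and $\mathfrak g_2$ otherwise. Indeed, here $\frac12<h(s)<1$. If only $\tilde f$ contributes to the cover, its initial form is therefore not a square. If only $\tilde g$ contributes, its initial form is not a cube.

If both contribute, $J=\tilde f^3/\tilde g^2$ restricts to a nonconstant function on $C_s$. This is a monomial in $z$, or a multiple of $z/(z-z_0)^2$ when $u$ and $d/u$ have the same order. In both cases $J$ has a single pole. A rational root $\psi=w\tilde g/\tilde f$ of the cover would give $J=-w^3/(w+1)$, which has at least two.

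**Curves with $r>0$.** The cover of an $\mathrm I_n$ fiber splits when the initial form of $X_0$ is a square, and that of an $\mathrm I_n^*$ fiber when the initial form of $W$ is. This gives:

- For $\kappa=0$, type $\mathrm I_r$ with $\mathfrak{su}(r)$.
- For $\kappa=1$ and half-integer $s$, type $\mathrm I_{2r}$ with $\mathfrak{sp}(\lfloor r\rfloor)$.
- For $\kappa=1$ and integer $s$, type $\mathrm I_r^*$. The algebra is $\mathfrak{so}(2r+8)$ if the initial form of $W$ is a square, and $\mathfrak{so}(2r+7)$ otherwise.

### 4.3 Side links

Any remaining (4,6) point lies on a single $C_s$, at some $z_0\ne0,\infty$. The initial form of $\tilde f$ has at most a simple zero there, and only if $s=\mu_c-\mu_a$. That of $\tilde g$ has at most a double zero, and a double zero requires $s=\mu_b=\mu_d/2$. Hence $\operatorname{ord}f\ge3$ and $\operatorname{ord}g\ge4$ along $C_s$, which leaves three cases.

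**On $\mathrm{IV}^*$.** A double zero is needed, so $s=\mu_b=4$ and $\mu_d=8$. Expanding around $u=-b/2$, we find a (4,6) point exactly when

$$\mu(b^2-4d)\ge10,\qquad\mu(a-2c/b)\ge4. \tag{4.6}$$

**On $\mathrm{III}^*$.** A zero of $\tilde f$ is needed, so $\mu_a=3$ and $s=\mu_c-3$. Expanding around $u_0=-c/a$, the condition is

$$\mu(u_0+b+d/u_0)\ge6. \tag{4.7}$$

**On $\mathrm{II}^*$.** Every zero of the initial form of $\tilde g$ is a (4,6) point.

In the first two cases, and at a simple zero in the third, one blow-up suffices. It attaches a $(-1)$-curve to $C_s$. On the affine part of this curve, $g$ is quadratic in the first case, $f$ is linear in the second, and $g$ is linear in the third. So the curve is of type $\mathrm I_0$ and contains no (4,6) point.

At a double zero on $\mathrm{II}^*$ we have $g\propto t^5(w^2+g_6t+\dots)$ with $w=z-z_0$. The blow-up $w=tw'$ gives $g\propto g_6+t(w'^2+\dots)$, while the term of order $t$ in $f$ is at most linear in $w'$. The new curve is thus of type $\mathrm I_0$, $\mathrm I_1$ or $\mathrm{II}$. Its only (4,6) point is its intersection with $C_s$, where $g$ has multiplicity 6, and one more blow-up removes it. The result is a tail $1,2$ without gauge algebra, and $C_s^2$ drops by two.

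This completes the resolution. As in [5], we obtain the SCFT by decompactifying $C_0$, and we list the values of $-C_s^2$ starting from the $E_7$ end. For $c\not\equiv0$ the zero of $c/t^N$ on the $E_7$ curve adds $\mu_c-N$ half-hypermultiplets in the $\mathbf{56}$ [18], which we do not display.

### 4.4 Two examples

Our first example is the type $[2\mathrm{II}-0]$ curve $y^2=(x^2-t)^3+t^3x$, one of the unresolved cases of [5]. Its invariants are

$$I_2=384t^3,\quad I_4=-900t^7,\quad I_6=-84096t^{10},\quad I_{10}=46656t^{17}+3125t^{18}.$$

One application of (2.5) lowers the orders $(7,10,17,20)$ to $(3,4,7,8)$. The positive solutions of (4.2) are then $s=7,6,5,\frac92,4,\frac72,3,2,1$. Since $\mu(b^2-4d)=9$, there is no side link, and we obtain

$$1,\ \overset{\mathfrak{su}(2)}{2},\ \overset{\mathfrak g_2}{3},\ 1,\ \overset{\mathfrak f_4}{4},\ 1,\ \overset{\mathfrak g_2}{3},\ \overset{\mathfrak{sp}(1)}{2},\ 2. \tag{4.8}$$

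For the second example we take $a=b=d=0$ and $c=t^9$. This defect has no genus-two description. A sextic with $I_2=I_4=I_6=0$ can be brought to the form $A(t)(x^5+B(t))$, so that $I_{10}\propto A^{10}B^4$ has even order. Condition (4.2) becomes $6n_1-6\le n_2\le5n_1+4$, which gives 33 curves:

$$1,\overset{\mathfrak{su}(2)}{2},\overset{\mathfrak{so}(7)}{3},\overset{\mathfrak{su}(2)}{2},1,\overset{\mathfrak e_7}{8},1,\overset{\mathfrak{su}(2)}{2},\overset{\mathfrak{so}(7)}{3},\overset{\mathfrak{su}(2)}{2},1,\overset{\mathfrak e_7}{8},1,\overset{\mathfrak{su}(2)}{2},\overset{\mathfrak g_2}{3},1,\overset{\mathfrak f_4}{5},$$

$$1,\overset{\mathfrak g_2}{3},\overset{\mathfrak{sp}(1)}{2},2,1,\overset{\mathfrak e_8}{12},1,2,\overset{\mathfrak{sp}(1)}{2},\overset{\mathfrak g_2}{3},1,\overset{\mathfrak f_4}{5},1,\overset{\mathfrak g_2}{3},\overset{\mathfrak{sp}(1)}{2},2. \tag{4.9}$$

As a check, the same rules with $c=t^8$ reproduce the 16-curve chain found for $[\mathrm{IX}-1]$ in [5].

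## 5 A complete catalog of T-fects

We use the local equations in appendix D of [5], with generic constants. The vanishing orders we need are derived in appendix A.

Most entries fall into a few families. Let $T(N,K)$ be the theory with $c=0$ and $\mu_d=N$, where $Y^2=P(X)$ has Kodaira type $K$. For large $N$ it describes $N$ pointlike instantons on the singularity $K$ [19]. For $K=\mathrm I_k$ or $\mathrm I_k^*$ it is independent of $k$ once $2k\ge N-6\kappa$, and we then write $k=\infty$.

Let $T(N)$, with $0\le N\le11$, be the theory with $a=b=c=0$ and $d=t^N$. In particular $T(0)$ has no tensor multiplets. We write $T(8)'$ for $T(8)$ with the side link (4.6). We write $T(10)'$ for $T(10)$ with a tail $1,2$ in place of its two side curves.

Inspection of the rules of section 4 gives two simplifications.

- If $\mu_c>\mu_d$, or if $\mu_c=\mu_d$ and $h>0$, then $c$ drops out of every rule. The theory is that of the model with $c=0$.
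- Suppose $\mu_c=\mu_d-1$ and $h\ge\frac12$, and that $\bar P,\bar Q$ are coprime at $s=\mu_d-3$. Then $c$ affects the chain only for $s>\mu_d-3$. The initial curves $1,2,\overset{\mathfrak{sp}(1)}{2}$ are replaced by $1,\overset{\mathfrak{su}(2)}{2}$. We mark this by $\flat$, so that (4.8) is $T(8)^\flat$.

Finally, $\delta(K)$ denotes the order of the discriminant of a fiber of type $K$.

### 5.1 Elliptic type 1

Here each $I_k$ is a monomial in $t$, and the minimal orders follow directly from those listed in [5].

| NU types | minimal $(\mu_a,\mu_b,\mu_c,\mu_d)$ | theory |
|---|---|---|
| $\mathrm I_{0-0-0},\ \mathrm I^*_{0-0-0},\ \mathrm{III},\ \mathrm{IV},\ \mathrm{VI}$ | $(0,0,0,0)$ | $T(0)$ |
| $\mathrm{II},\ \mathrm V,\ \mathrm V^*,\ \mathrm{VII},\ \mathrm{VII}^*$ | $(2,3,5,6)$ | $T(6)^\flat$ |
| $\mathrm{VIII}-2,\ \mathrm{IX}-4$ | $(\infty,\infty,2,\infty)$ | $1,2$ |
| $\mathrm{VIII}-1,\ \mathrm{IX}-3$ | $(\infty,\infty,4,\infty)$ | $1,\overset{\mathfrak{su}(2)}{2},\overset{\mathfrak{sp}(1)}{2},2$ |
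| $\mathrm{VIII}-4,\ \mathrm{IX}-2$ | $(\infty,\infty,6,\infty)$ | $1,\overset{\mathfrak{su}(2)}{2},\overset{\mathfrak{so}(7)}{3},1,\overset{\mathfrak g_2}{3},\overset{\mathfrak{sp}(1)}{2},2$ |
| $\mathrm{VIII}-3,\ \mathrm{IX}-1$ | $(\infty,\infty,8,\infty)$ | the $[\mathrm{IX}-1]$ chain of [5] |

### 5.2 Elliptic type 2

In this class $K,K_1,K_2$ are Kodaira types with finite monodromy.

| NU types | theory |
|---|---|
| $K_1-K_2-m,\ \ K_1-K_2-\alpha$ | $T(N)$ with $N\equiv\delta(K_1)+\delta(K_2)\bmod12$ |
| $2\mathrm{II}-0,\ \ 2\mathrm{III}-0,\ \ 2\mathrm{IV}-0$ | $T(8)^\flat,\ \ T(9)^\flat,\ \ T(10)'^{\,\flat}$ |
| all other $2K-m$ | $T(N)$ with $N\equiv\delta(K)+6\bmod12$ |

In the first row the theory is the primed one for the pairs $\mathrm{IV}-\mathrm{IV}$, $\mathrm{II}^*-\mathrm{II}^*$ and $\mathrm{II}-\mathrm{IV}^*$. In the last row it is primed for $K=\mathrm{II},\mathrm{IV}$.

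Every model with $m>0$ was unresolved in [5]. In the minimal model, raising $m$ by one leaves $\mu_d$ fixed and raises $\mu_c$ by two. For instance, $[\mathrm I_0-\mathrm I_0-m]$ has orders $(0,0,2m,0)$ and describes $m$ hypermultiplets in the $\mathbf{56}$.

### 5.3 Parabolic types 3, 4 and 5

Let $K^*$ be the quadratic twist of $K$, so that $\mathrm I_0\leftrightarrow\mathrm I_0^*$, $\mathrm{II}\leftrightarrow\mathrm{IV}^*$, $\mathrm{III}\leftrightarrow\mathrm{III}^*$ and $\mathrm{IV}\leftrightarrow\mathrm{II}^*$. We take $n,p>0$ and $k=\min(n,p)$.

| NU types | theory |
|---|---|
| $K-\mathrm I_n-m$ | $T(n+\delta(K),K)$ |
| $K-\mathrm I_n^*-m,\ \ K-\mathrm I_n^*-\alpha$ | $T(n+\delta(K^*),K^*)$ |
| $\mathrm I_n-\mathrm I_p-m,\ \ \mathrm I_n^*-\mathrm I_p^*-m$ | $T(n+p,\mathrm I_k)$ |
| $\mathrm I_n-\mathrm I_p^*-m$ | $T(n+p+6,\mathrm I_k^*)$ |
| $2\mathrm I_n-m$ | $T(n+6,\mathrm I_\infty^*)$, with $\flat$ if $m=0$ |
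| $2\mathrm I_n^*-m$, and $\mathrm{III}_n$ of type 4 | $T(n,\mathrm I_\infty)$ |
| $\mathrm{III}_n,\ \mathrm{III}_n^*$ of type 5 | $n$ curves $1,2,\dots,2$, with $\mathfrak{su}(\min(s,2n-2s))$ on $C_s$ |

The remaining entries were either resolved in [5], or their sextic is a power of $t$ times a resolved one, in which case the minimal model is the same:

- $\mathrm I^*_{n-0-0}$, $\mathrm I^*_{n-p-0}$, $\mathrm I^*_{n-p-q}$, $\mathrm{II}^*_{n-0}$ and $\mathrm{II}^*_{n-p}$ reduce to their unstarred versions.
- $\mathrm{II}^*-\mathrm{II}_n^*$ and $\mathrm{III}^*-\mathrm{II}_n^*$ reduce to $\mathrm{IV}-\mathrm{II}_n$ and $\mathrm{III}-\mathrm{II}_n$.
- $\mathrm{III}^*-\mathrm{II}_0$ reduces to $\mathrm{III}-\mathrm{II}_0^*$. After $x\to tx$, $\mathrm{IV}^*-\mathrm{II}_0$ reduces to $\mathrm{II}-\mathrm{II}_0^*$.

This exhausts the 120 types. Apart from $T(6)^\flat$, the $\flat$ theories do not appear in [5].

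Section 4.3 also refines one entry of [5]. The model $[\mathrm{III}-\mathrm{II}_n^*]$ has orders $(3,5+n,8+n,10+2n)$, so (4.7) holds for $n\ge1$. Its $\mathfrak e_7$ curve of self-intersection $-7$ therefore carries a (4,6) point instead of a half $\mathbf{56}$.

### 5.4 Dualities

The first row of the table in section 5.2 shows that, up to side links, the theory on a collision of two elliptic Kodaira fibers depends only on its deficit angle $2\pi h=2\pi N/12$. This proves the rule observed in [5] and extends it modulo 12. The two exceptions noticed in [8], $[\mathrm{IV}-\mathrm{IV}]$ and $[\mathrm{II}-\mathrm{IV}^*]$, are primed theories. The table in section 5.3 similarly gives the duality between $[K-\mathrm I_n^*]$ and $[K^*-\mathrm I_n]$.

We can also see why the rest of the monodromy does not matter. Start from an unprimed model $[K_1-K_2-m]$ and scale $(a,b,c)\to\epsilon(a,b,c)$. The tensor branch is $T(N)$ for all $\epsilon$, including $\epsilon=0$, with at most two exceptions where $\tilde g$ acquires a double zero. So all these defects are connected to $y^2=x^3+u^7+du^5$ by deformations that preserve the tensor branch.

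The function $d$ has no other zero near the origin. The singular fibers that leave or join $t=0$ along the way therefore have $N=0$. They carry monodromy, but no tensor multiplet and no gauge algebra on a compact curve.

An explicit example is

$$a=-3t^2,\qquad b=(\epsilon+t)\,t^3,\qquad c=0,\qquad d=t^6,$$

which gives $T(6)$ for every $\epsilon$. The map for vanishing Wilson line [2,5] yields

$$j(\tau)j(\rho)=1728^2,\qquad\big(j(\tau)-1728\big)\big(j(\rho)-1728\big)=\tfrac14\,1728^2(\epsilon+t)^2 .$$

Both $j(\tau)-1728$ and $j(\rho)-1728$ have simple zeros at $t=-\epsilon$, so the monodromy there is $\tau\to-1/\tau$, $\rho\to-1/\rho$. For $\epsilon=0$ the origin is a double elliptic T-fect. For small $\epsilon\neq0$ it is the geometric $D_4$ singularity with six instantons.

The non-geometric monodromy has then moved to $t=-\epsilon$. There the K3 fiber (2.2) has two nodes, at $(X,u)=\pm(t,t^3)$, and the threefold is smooth at both. These are two of the reflection defects shown in [20] to carry no light degrees of freedom.

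## 6 Final comments

We have shown that the obstruction met in [5,7,8] comes from the choice of equation for the defect. In minimal form every T-fect with one Wilson line can be resolved, and for unbroken $E_7\times E_8$ its tensor branch is given by section 4. With more Wilson lines there is a true obstruction, which section 3.4 characterizes.

Several questions remain. For the $\mathrm{Spin}(32)/\mathbb Z_2$ string and for general Wilson lines we have settled the existence of the resolution, but we have not listed the quivers. We have not counted neutral hypermultiplets, including those at terminal singularities that may survive the resolution. It would also be interesting to express the criterion of section 3.4 directly in terms of the monodromy in $O(2,18,\mathbb Z)$.

## A Invariants of degenerate sextics

We use the formulas for $I_k$ in appendix C of [5]. Coordinate changes involving fractional powers of $t$ only rescale $(a,b,c,d)$ with weights $(4,6,10,12)$, and the overall scale can be recovered from $\mu_d$.

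### A.1 Two triples of roots

Suppose the roots form two clusters of three. We place the clusters near $0$ and $\infty$. By the implicit function theorem, shifts of $x$ and of $1/x$ bring the sextic to the form

$$(x^3+\lambda^2f_1x+\lambda^3g_1)(1+f_2x^2+g_2x^3).$$

Here $\lambda\to0$, and each pair $(f_i,g_i)$ has a finite nonzero limit. Put $\Delta_i=4f_i^3+27g_i^2$, $U=\lambda^2f_1f_2$ and $V=\lambda^3g_1g_2$. Then

$$I_2=6+O(\lambda^2),\qquad I_4=36U+324V+O(\lambda^4),\qquad I_6=72U+162V+O(\lambda^4),$$

and $I_{10}=\lambda^6\Delta_1\Delta_2(1+O(\lambda^2))$. After removing a weighted factor $\lambda^{1/2}$,

$$\begin{aligned}a&=-108f_1f_2+O(\lambda),& b&=2916\,g_1g_2+O(\lambda),\\ c&=-1944\,\lambda\Delta_1\Delta_2(1+O(\lambda)),& d&=2916\,\Delta_1\Delta_2(1+O(\lambda)).\end{aligned} \tag{A.1}$$

These do not all vanish at $t=0$. The original equation therefore has

$$12h=\mu_d-\nu_1-\nu_2,\qquad\nu_i=\mu(\Delta_i). \tag{A.2}$$

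There are three cases.

**Both $\nu_i$ vanish.** Then $h=\mu_d/12$, and the minimal model has $G(s)=\min(s,\mu_d-s)$. The coefficients $a,b$ affect only the side links at $\mu_d=8,10$. For these values $4h$ is not an integer, so $f_1f_2\to0$. By (A.1) the double zero occurs exactly when both $f_i\to0$, that is, when both triples become equilateral.

For $\mu_d=8$ this selects $\mathrm{IV}-\mathrm{IV}$, $\mathrm{II}^*-\mathrm{II}^*$ and $2\mathrm{II}$. Except for $[2\mathrm{II}-0]$, treated in section 4.4, the triples in these equations have relative size $O(t^{2/3})$. They are equilateral up to relative corrections of the same order. Thus $f_i=O(t^{2/3})$ and $\lambda=O(t^{4/3})$, so $a$ and $b^2-4d$ are $O(t^{4/3})$ in (A.1). Restoring $h=\frac23$ gives $\mu_a\ge4$ and $\mu(b^2-4d)>9$. Since $\mu_c\ge8$, condition (4.6) holds.

**Exactly one $\nu_i$ vanishes.** At $\lambda=0$ we have

$$4a^3+27b^2\propto27g_1^2\Delta_2-4f_2^3\Delta_1, \tag{A.3}$$

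which is nonzero at $t=0$. In the minimal model $Y^2=P(X)$ is therefore of the finite-monodromy Kodaira type with $\delta=12h$.

**Neither $\nu_i$ vanishes.** As shown in A.2, $4a^3+27b^2$ vanishes on sextics with two double roots. It is thus a combination of $\Delta_1$ and $\Delta_2$, and by (A.3) the coefficients are units. The Kodaira type is $\mathrm I_k$ or $\mathrm I_k^*$ with $k\ge\min(\nu_1,\nu_2)$. Equality holds unless $\nu_1=\nu_2$, in which case the theory does not depend on $k$.

It remains to insert the orders. For $[K_1-K_2-m]$ the equations of [5] with $\mu(I_2)=0$ have

$$\mu_c=\mu_d=\delta(K_1)+\delta(K_2)+12m .$$

Here $\nu_i=n$ for $K_i=\mathrm I_n,\mathrm I_n^*$, and $\nu_i=0$ otherwise. Each application of (2.5) raises $\mu_c-\mu_d$ by two.

For $[2K-m]$ the triples sit near $x=\pm\sqrt t$, with $\nu_1=\nu_2=n/2$ for $K=\mathrm I_n,\mathrm I_n^*$. We have $\mu(I_2)=3$, and the product of root differences gives

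$$\mu(I_{10})=15+\delta(K)+12m,$$

with $m$ shifted by one for $K=\mathrm I_0$. For $K=\mathrm I_n$ this corrects the value printed in [5]. The minimal model has $\mu_c>\mu_d$, except for $m=0$ and $K=\mathrm{II},\mathrm{III},\mathrm{IV},\mathrm I_n$, where $\mu_c=\mu_d-1$. In the first three cases $\bar P=\psi^3$ and $\bar Q(0)\neq0$, so the $\flat$ rule applies. The last is treated below.

All but three of the $\alpha$ types are $t$ times a sextic with $m=0$. The exceptions are $\mathrm{II}^*-\mathrm{IV}$, $\mathrm{II}^*-\mathrm{III}$ and $\mathrm{IV}-\mathrm{III}^*$. Their minimal models have $N=2,1,1$, and for $N\le2$ section 4 always gives $T(N)$.

### A.2 Double roots

By (2.3), $Q=c\,(X-I_2/4)$. Consider a sextic with a double root at infinity and remaining factor $x^4+c_2x^2+c_1x+c_0=\prod_i(x-\theta_i)$. Its invariants are

$$I_2=-16c_2,\qquad I_4=4c_2^2+48c_0,\qquad I_6=-24c_2^3-160c_0c_2-36c_1^2 .$$

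They give

$$P\big(\tfrac14I_2-6\xi\big)=-216\big(\xi^3+2c_2\xi^2+(c_2^2-4c_0)\xi-c_1^2\big).$$

This is the resolvent cubic, whose roots are $\xi=(\theta_i+\theta_j)^2$. If $\theta_1=\theta_2$, then $P$ has the double root $X_0=\frac14I_2-\frac32(\theta_3-\theta_4)^2$. Its simple root equals $\frac14I_2$ only if $\theta_1=0$.

Now let $\varepsilon_i$ be the discriminants of the colliding pairs of roots. Near a sextic with exactly two double roots, $P_0$ lies in the ideal $(\varepsilon_1,\varepsilon_2)$ and $Q_0/c$ is a unit. Near a sextic with three, $P_0\in(\varepsilon_1\varepsilon_2,\varepsilon_1\varepsilon_3,\varepsilon_2\varepsilon_3)$ and $Q_0/c\in(\varepsilon_1,\varepsilon_2,\varepsilon_3)$.

Three NU types remain. After rescaling $x$ by $t^{1/2}$, $t^{3/2}$ and $t^{1/3}$ respectively, we obtain the following data for their minimal models.

| type | rescaled sextic | $\kappa$ | $\mu_c$ | $\mu(P_0)$ | $\mu(Q_0)$ |
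|---|---|---|---|---|---|
| $2\mathrm I_n-0$ | $(x^2+\alpha)\big((x^2-1)^2+x^lt^{n/2}\big)$ | 1 | $n+5$ | $\ge3+n/2$ | $n+6$ |
| $\mathrm{III}_n$, type 4 | $x\big((x^2-1)^2+x^lt^{n/2}\big)$ | 0 | $n$ | $\ge n/2$ | $n$ |
| $\mathrm{III}_n$, type 5 | $(x^3-1)^2+x^lt^{n/3}$ | 0 | $n$ | $\ge2n/3$ | $\ge4n/3$ |

Where $r$ is positive, (4.5) gives $r=\min(s,n+6-s)-3$, $r=\min(s,n-s)$ and $r=\min(s,2n-2s)$ in the three rows. In the first row $\bar P$ and $\bar Q$ are coprime for generic $\alpha$. These are the entries of section 5.3.

## References

[1] S. Hellerman, J. McGreevy and B. Williams, *Geometric constructions of nongeometric string theories*, hep-th/0208174.

[2] J. McOrist, D. R. Morrison and S. Sethi, *Geometries, non-geometries, and fluxes*, arXiv:1004.5447.

[3] A. Malmendier and D. R. Morrison, *K3 surfaces, modular forms, and non-geometric heterotic compactifications*, arXiv:1406.4873.

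[4] D. Lüst, S. Massai and V. Vall Camell, *The monodromy of T-folds and T-fects*, arXiv:1508.01193.

[5] A. Font, I. García-Etxebarria, D. Lüst, S. Massai and C. Mayrhofer, *Heterotic T-fects, 6D SCFTs, and F-theory*, arXiv:1603.09361.

[6] Y. Namikawa and K. Ueno, *The complete classification of fibres in pencils of curves of genus two*, Manuscripta Math. 9 (1973) 143.

[7] A. Font and C. Mayrhofer, *Non-geometric vacua of the Spin(32)/Z₂ heterotic string and little string theories*, arXiv:1708.05428.

[8] A. Font, I. García-Etxebarria, D. Lüst, S. Massai and C. Mayrhofer, *Non-geometric heterotic backgrounds and 6D SCFTs/LSTs*, arXiv:1712.07083.

[9] R. Kooistra and A. Thompson, *Threefolds fibred by mirror sextic double planes*, arXiv:1909.00768.

[10] V. Alexeev, *A tower of complete moduli spaces of Calabi-Yau n-folds*, arXiv:2511.16562.

[11] R. Miranda, *The moduli of Weierstrass fibrations over P¹*, Math. Ann. 255 (1981) 379.

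[12] R. Álvarez-García, S.-J. Lee and T. Weigand, *Non-minimal elliptic threefolds at infinite distance II: asymptotic physics*, arXiv:2312.11611.

[13] J. J. Heckman, D. R. Morrison, T. Rudelius and C. Vafa, *Atomic classification of 6D SCFTs*, arXiv:1502.05405.

[14] M. Del Zotto, M. Liu and P.-K. Oehlmann, *Back to heterotic strings on ALE spaces: Part II*, arXiv:2212.05311.

[15] B. R. Greene, A. Shapere, C. Vafa and S.-T. Yau, *Stringy cosmic strings and noncompact Calabi-Yau manifolds*, Nucl. Phys. B337 (1990) 1.

[16] J. Kaidi, K. Ohmori, Y. Tachikawa and K. Yonekura, *Non-supersymmetric heterotic branes*, arXiv:2303.17623.

[17] A. Grassi and D. R. Morrison, *Anomalies and the Euler characteristic of elliptic Calabi-Yau threefolds*, arXiv:1109.0042.

[18] M. Bershadsky, K. Intriligator, S. Kachru, D. R. Morrison, V. Sadov and C. Vafa, *Geometric singularities and enhanced gauge symmetries*, hep-th/9605200.

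[19] P. S. Aspinwall and D. R. Morrison, *Point-like instantons on K3 orbifolds*, hep-th/9705104.

[20] I. García-Etxebarria, D. Lüst, S. Massai and C. Mayrhofer, *Ubiquity of non-geometry in heterotic compactifications*, arXiv:1611.10291.
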